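# One resonant particle and one point detector determine the sound speed, the mass density and the source in photo-acoustic imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint determination of the sound speed $c$, the mass density $\rho$ and the initial pressure $f$ in photo-acoustic imaging with a contrast agent. Existing schemes of this type move the agent through the whole region to be imaged. We prove that one fixed particle, one laser pulse and the pressure at one point are enough. The particle is an arbitrarily small passive ball whose compressibility follows a Lorentz law, and it is chosen independently of the unknowns. Uniqueness holds for every bounded measurable $c$, every Lipschitz $\rho$ and every nonzero $f\in L^2$ that is uniform inside the particle, with no condition on the geodesics. If the particle absorbs light, its position and orientation need not be known, and all three unknowns are determined up to a rotation about the detector. The proof rests on the fact that, as the frequency tends to the Lorentz pole, a particle with a generic profile imitates every impedance condition on its surface.

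## 1. Introduction and statement of the results

### 1.1. Introduction of the mathematical model

In photo-acoustic imaging, a laser pulse heats a medium and creates an initial pressure $f$, proportional to the absorbed energy. The resulting wave is recorded. Since the acoustic properties of tissue are not known in advance, one has to find them together with $f$.

Ghandriche and Sini [13] do this with a plasmonic particle and a single detector. They repeat the experiment with the particle at each point of the region, and they assume that the medium is smooth and that any two points are joined by a unique geodesic. Here the particle stays in one place. Its Lorentz resonance is acoustic rather than optical.

The particle is an open ball $D$ of radius $a>0$, in which $\rho=\rho_p$ and $c=c_p$ are positive constants. We set $\sigma:=1/\rho$ and $\kappa:=1/(\rho c^2)$. The pressure $p$, the velocity $v$ and an internal variable $q$ satisfy
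$$
\begin{cases}
\kappa\,\partial_tp+\beta\,\partial_tq+\nabla\cdot v=0,\qquad \rho\,\partial_tv+\nabla p=0,\\
\partial_t^2q+\gamma\,\partial_tq+\omega_0^2q=p,\\
(p,v,q,\partial_tq)|_{t=0}=(f,0,\omega_0^{-2}f,0),
\end{cases}
\tag{1.1}
$$
in $\mathbb R^3\times\mathbb R_+$. Here $\omega_0>0$, $\gamma\ge0$, and the *profile* $\beta\ge0$ is bounded and vanishes outside $D$. The initial state is at rest and in internal equilibrium. At frequency $\omega$ the compressibility is
$$
\kappa(x)+\frac{\beta(x)}{\omega_0^2-\omega^2-i\gamma\omega}.
$$
Laws of this form describe liquids containing micro-bubbles, with $\beta$ proportional to their concentration [4, 23]. The parameters $(a,\rho_p,c_p,\omega_0,\gamma,\beta)$ of the particle are known.

**Hypotheses 1.** The unknowns satisfy the following conditions.

1. On $\mathbb R^3\setminus D$, $\rho$ is Lipschitz and $c$ is measurable. Both lie between positive constants and equal $1$ outside a bounded set.
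2. The function $f\in L^2(\mathbb R^3)$ is real and compactly supported. On $D$ it equals an unknown constant $f_D$, possibly zero.

For $x\notin\overline D$, the trace $p(x,\cdot)$ is the second distributional derivative of the continuous function
$$
p^\star(x,t):=\int_0^t(t-r)\,p(x,r)\,dr;
$$
see Subsection 3.1.

We use coordinates attached to the particle. Rescaling space and time by $a$ only multiplies $\omega_0,\gamma,\beta$ by positive constants. Hence we take $D$ to be the unit ball $B$, and we write $S:=\partial B$.

### 1.2. Frequency representation of the solution

The Laplace transform of the pressure satisfies
$$
-\nabla\cdot(\sigma\nabla\hat p)+\big(s^2\kappa+\lambda(s)\beta\big)\Big(\hat p-\frac fs\Big)=0,\qquad \lambda(s):=\frac{s^2}{s^2+\gamma s+\omega_0^2}.
\tag{1.2}
$$
We fix a pole $s_*$ of $\lambda$. Note that $s_*\neq0$.

All pairings $\langle\cdot,\cdot\rangle$ are bilinear, and "symmetric" refers to them. The particle acts on the medium through the symmetric operator $\Lambda_\beta(s):H^{1/2}(S)\to H^{-1/2}(S)$ given by
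$$
\Lambda_\beta(s)g:=\rho_p^{-1}\partial_ru|_S,\qquad \big(-\Delta+s^2c_p^{-2}+\rho_p\lambda(s)\beta\big)u=0\ \text{ in }B,\quad u|_S=g.
$$
It is defined whenever this Dirichlet problem is uniquely solvable.

Let $\mathcal H_n$ be the span of the spherical harmonics of degree at most $n$. For a bounded operator $X:H^{1/2}(S)\to H^{-1/2}(S)$, put
$$
\delta_n(X):=\max\Big\{\|X|_{\mathcal H_n}\|,\ \sup_{\|g\|_{H^{1/2}}\le1}\big(-\operatorname{Re}\langle Xg,\bar g\rangle\big)\Big\}.
$$
This quantity is nondecreasing in $n$ and $1$-Lipschitz in the operator norm.

**Definition.** The profile $\beta$ is *universal* if, for every real $\alpha\in C^\infty(S)$, there are points $s_n$ at which $\Lambda_\beta$ is defined and
$$
0<|s_n-s_*|<\frac1n,\qquad \delta_n\big(\Lambda_\beta(s_n)-\alpha\big)<\frac1n,\qquad n\ge1.
\tag{1.3}
$$

This property involves only the particle.

### 1.3. Statement of the results

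**Theorem 1.1.** *Let $\beta$ be universal. Let $(\rho_j,c_j,f_j)$, $j=1,2$, satisfy Hypotheses 1, with $f_1\not\equiv0$, and let $x_1,x_2\notin\overline D$. Assume that, for some $T\ge0$,*
$$
p_1(x_1,\cdot)=p_2(x_2,\cdot)\quad\text{on }(T,\infty).
\tag{1.4}
$$
*Then the following statements hold.*

1. *We have $\rho_1=\rho_2$ and $c_1=c_2$ almost everywhere.*
2. *If $x_1=x_2$, then $f_1=f_2$.*
3. *If $f_1\ne0$ on $D$, then necessarily $x_1=x_2$, and so $f_1=f_2$.*

Since the coordinates are attached to the particle, allowing $x_1\ne x_2$ means that its position and orientation are unknown. By part 3, an absorbing particle placed anywhere determines $(\rho,c,f)$ and its own placement, up to a rotation about the detector. Such a rotation does not change the data.

Universal profiles exist, and they are typical in two natural classes.

**Theorem 1.2.** *Fix $a,\rho_p,c_p,\omega_0>0$ and $\gamma\ge0$. The universal profiles contain a dense $G_\delta$ subset of each of the following complete metric spaces:*

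1. *the graded profiles $\{\beta\in C^\infty(\mathbb R^3):\beta\ge0,\ \operatorname{supp}\beta\subset\overline D\}$, with the $C^\infty$ topology;*
2. *the two-phase profiles $\{\beta_p\mathbf 1_E: E\subset D\text{ measurable}\}$, with the $L^1$ metric, where $\beta_p>0$ is fixed.*

In particular, the particle can be arbitrarily small, and $\beta$ can be arbitrarily close to zero in $C^\infty$.

With a second pulse we also obtain the optical coefficients in the diffusive regime. Let $\Omega$ be a smooth bounded domain with $\overline\Omega\cap\overline D=\emptyset$. Let the diffusion coefficient $K>0$ be Lipschitz on $\overline\Omega$ and known on $\partial\Omega$. Let the absorption $\mu_a$ be measurable and lie between positive constants. An illumination $g$ produces
$$
f=\mu_au\,\mathbf 1_\Omega,\qquad -\nabla\cdot(K\nabla u)+\mu_au=0\ \text{ in }\Omega,\quad u|_{\partial\Omega}=g .
$$

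**Corollary 1.3.** *Let $\beta$ be universal, and let $g_1,g_2$ be known smooth positive illuminations that are not proportional. The two corresponding pressure traces at one known point $x\notin\overline D$ determine $\rho$, $c$, $K$ and $\mu_a$.*

*Proof.* Theorem 1.1 gives $\rho$, $c$ and $\mu_au_i$, hence $w:=u_2/u_1$. The rest is the quotient method of Bal–Uhlmann and Bal–Ren [2, 3]. The $u_i$ are positive and belong to $C^1(\overline\Omega)\cap H^2(\Omega)$, and $\nabla\cdot(Ku_1^2\nabla w)=0$.

The difference $m$ of two candidates for $Ku_1^2$ is Lipschitz, vanishes on $\partial\Omega$, and satisfies $\nabla\cdot(m\nabla w)=0$ almost everywhere. So does $|m|$, and integration against $w$ gives $\int|m||\nabla w|^2=0$. By unique continuation, $w$ is constant on no nonempty open set. Thus $m=0$.

Finally, $1/u_1$ is the solution of $\nabla\cdot(Ku_1^2\nabla(1/u_1))=-\mu_au_1$ with boundary value $1/g_1$. This determines $u_1$, and then $K$ and $\mu_a$. ∎

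### 1.4. Simultaneous determination of $\rho$, $c$ and $f$

The argument has three steps.

1. We continue $\hat p(x,s)$ analytically towards $s_*$. There the response of the medium is regular, while the particle runs through all impedances $\alpha$. One trace thus contains a family of experiments indexed by an arbitrary function on $S$.
2. The poles of this family in the variable $\alpha$ determine the Dirichlet-to-Neumann map of the exterior of the particle at every frequency.
3. A Kelvin transform turns this exterior into a ball. The classical Calderón problem then gives $\rho$ and $c$, and a spectral argument gives $f$.

Without a contrast agent, joint uniqueness of $c$ and $f$ from measurements on a whole surface is known under structural conditions. These include radial symmetry [12], restrictions such as constant or ordered speeds [19, 21], piecewise constant speeds [17, 18], a product form of $f/c^2$ [6], and a prescribed relation between $f$ and $c$ [22]. The one-dimensional problem is solved in [10], and the linearized problem is unstable [26]. With a contrast agent and a point detector, the closest works are [13] and its counterparts for droplets and bubbles [24, 25]. All three scan the region with the agent. Theorem 1.1 needs no scanning, and no structural, geometric or genericity condition on the medium or the source outside the particle.

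Encoding many experiments in one signal is an older idea. In [11, 15] it is done with a specially designed input, whereas our source is unknown and the encoder is passive. Reverberant and scattering structures have been used experimentally for single-detector photo-acoustics [8, 20]. Meromorphic continuation in a frequency-dependent contrast appears in [1]. The category argument for Theorem 1.2 follows the usual pattern for universal functions [14], and its building block is the classical quarter-wave layer.

The results have the following limits.

- They are uniqueness theorems for exact data on an unbounded time interval. We claim no stability, while [13] gives reconstruction formulas.
- They do not address the problem without an agent, or the recovery of a Maxwell permittivity from $f$.
- Some condition on $\beta$ is necessary. If $\beta$ is radial and the exterior is homogeneous, rotating $f$ about the line through the detector and the center of $D$ leaves the trace unchanged.

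Section 2 proves Theorem 1.1 from four lemmas, which are established in Section 3 and in the Appendix. Section 4 proves Theorem 1.2.

## 2. Proof of Theorem 1.1

We use the following known results. In the first two, $\eta$ is positive and locally Lipschitz, and $Q$ is locally bounded.

- **Unique continuation** [16, Section 17.2]. An $H^1_{\rm loc}$ solution of $\nabla\cdot(\eta\nabla u)=Qu$ in a connected open set is zero if it vanishes on a nonempty open subset. By extension by zero, the same holds for a solution outside $B$ with zero Cauchy data on $S$.
- **Regularity** [9, Chapter 6]. If $u\in H^1$ and $\nabla\cdot(\eta\nabla u)\in L^2$, then $u\in H^2_{\rm loc}$. This holds up to $S$, with estimates, for Dirichlet data in $H^{3/2}(S)$ or, by the same method, Neumann data in $H^{1/2}(S)$. Moreover, if $u\in L^2$ and $\int u\,\nabla\cdot(\eta\nabla\varphi)=0$ for all test functions $\varphi$, then $u\in H^1_{\rm loc}$, because $\Delta(\eta u)=\nabla\cdot(u\nabla\eta)$.
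- **The Caro–Rogers theorem** [5]. Two positive Lipschitz conductivities on $\overline B\subset\mathbb R^3$ with the same Dirichlet-to-Neumann map are equal.

### 2.1. Reduction to the surface of the particle

Let the ball $B_R$ contain $\overline B$, the points $x_j$, and the supports of $f_j$, $\rho_j-1$ and $c_j-1$. Set
$$
U:=B_R\setminus\overline B,\qquad V:=H^1(U),\qquad V_0:=\{u\in V:u|_S=0\}.
$$
We identify $H^{-1/2}(S)$ with the closed subspace of $V'$ that annihilates $V_0$.

For $\operatorname{Re}s>0$, let $\mathcal E(s)$ map the trace on $\partial B_R$ of a decaying solution of $\Delta u=s^2u$ in $\{|x|>R\}$ to $-\partial_ru$. Define $\mathcal A_j(s):V\to V'$ by
$$
\langle\mathcal A_j(s)u,w\rangle:=\int_U\big(\sigma_j\nabla u\cdot\nabla w+s^2\kappa_juw\big)+\langle\mathcal E(s)u,w\rangle_{\partial B_R}.
$$
In Subsection 3.1 we show that, for a suitable $R$, this symmetric operator extends holomorphically outside a discrete set containing neither $0$ nor $s_*$. It is coercive for $s\ge0$, and $\mathcal A_j(s)-\mathcal A_j(0)$ is compact.

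Choose $\chi\in C_c^\infty(B_R)$ equal to $1$ near $\overline B$ and to $0$ near $x_1,x_2$. By (1.2), for $s>0$ the function $u_j:=\hat p_j-f_{j,D}\chi/s$ satisfies
$$
\big(\mathcal A_j(s)+\Lambda_\beta(s)\big)u_j=F_j(s):=s\kappa_j(f_j-f_{j,D}\chi)+s^{-1}f_{j,D}\nabla\cdot(\sigma_j\nabla\chi),
\tag{2.1}
$$
where $F_j(s)\in L^2(U)$.

Let $\Sigma$ be the set of $s\ne0$ at which both operators in (2.1) are defined and invertible. It contains $(0,\infty)$. Apply the analytic Fredholm theorem first to the Dirichlet problem in $B$ and then to (2.1). It shows that $\Sigma$ is open with countable complement, hence connected.

By (1.4), $p_1^\star(x_1,t)-p_2^\star(x_2,t)$ is affine for $t>T$. Its Laplace transform multiplied by $s^2$ is therefore an entire function $e_0$, and
$$
u_1(x_1,s)-u_2(x_2,s)=e_0(s),\qquad s\in\Sigma.
\tag{2.2}
$$
Point values are holomorphic in $s$ by interior regularity.

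We compare the particle with a fixed real impedance $\alpha_0\in C^\infty(S)$. Put $\mathcal R_j(s):=(\mathcal A_j(s)+\alpha_0)^{-1}$. For $\mu\in H^{-1/2}(S)$, define
$$
G_j\mu:=(\mathcal R_j\mu)|_S,\qquad \langle\mu,d_j\rangle:=(\mathcal R_j\mu)(x_j),
$$
$$
b_j:=(\mathcal R_jF_j)|_S,\qquad e_j:=(\mathcal R_jF_j)(x_j).
$$
The operator $G_j(s):H^{-1/2}(S)\to H^{1/2}(S)$ is symmetric. The vectors $d_j(s),b_j(s)\in H^{1/2}(S)$ represent the detector and the source. Since $\mathcal R_j(s)$ exists for large positive $s$, all these objects are holomorphic on the set $\Sigma_0$ of $s\ne0$ where both $\mathcal R_j(s)$ exist. This set is open and connected, with countable complement.

**Lemma 2.1.** *We can choose $\alpha_0$ so that $s_*\in\Sigma_0$. Moreover $d_j\not\equiv0$, and $b_j\equiv0$ only if $f_j=0$.*

*Proof.* See Subsection 3.2. ∎

Let $X:H^{1/2}(S)\to H^{-1/2}(S)$ be symmetric and $s\in\Sigma_0$. Then $\mathcal A_j+\alpha_0+X$ is invertible if and only if $1+G_jX$ is. In that case we set
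$$
W_j:=X(1+G_jX)^{-1}=(1+XG_j)^{-1}X .
$$
These operators are symmetric, and
$$
W_1-W_2=W_1(G_2-G_1)W_2.
\tag{2.3}
$$

We regard $d\odot b:=\frac12(d\otimes b+b\otimes d)$ as an element of the projective tensor square of $H^{1/2}(S)$. We extend by linearity and continuity the notation
$$
W[d\odot b]:=\langle Wb,d\rangle,\qquad (d\odot b)(\mu):=\langle\mu,d\rangle\langle\mu,b\rangle .
$$
Then $|W[M]|\le\|W\|\,\|M\|$. A *finite tensor* is a finite sum of such products. It is zero if its quadratic form in $\mu$ is zero. Put $M_j:=d_j\odot b_j$. Every Taylor coefficient of $M_j$ is a finite tensor.

Take $X=\Lambda_\beta(s)-\alpha_0$. Equation (2.1) gives $u_j|_S=(1+G_jX)^{-1}b_j$, and so $u_j(x_j)=e_j-W_j[M_j]$. Thus (2.2) becomes
$$
W_1[M_1]-W_2[M_2]=e(s),\qquad s\in\Sigma\cap\Sigma_0,
\tag{2.4}
$$
where $e:=e_1-e_2-e_0$ is holomorphic at $s_*$.

### 2.2. Passing to the Lorentz pole

Write $W_j(\alpha):=\alpha(1+G_j(s_*)\alpha)^{-1}$. We call $\alpha$ *small* if it is real, smooth and in a sufficiently small fixed neighborhood of $0$ in $C(S)$.

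**Lemma 2.2.** *Let $\alpha$ be small, and let $s_n$ satisfy (1.3) for the impedance $\alpha_0+\alpha$. Then $s_n\in\Sigma\cap\Sigma_0$ for large $n$, and the operators $W_j$ in (2.4) converge strongly to $W_j(\alpha)$ along $s_n$.*

**Lemma 2.3.** *Let $N,N_1,N_2$ be finite tensors.*

1. *If $(N_1,N_2)\ne(0,0)$ and $W_1(\alpha)[N_1]-W_2(\alpha)[N_2]$ is constant for small $\alpha$, then $G_1(s_*)=G_2(s_*)$.*
2. *Let $d,b\in H^{1/2}(S)$ be nonzero, and let $H:H^{-1/2}(S)\to H^{1/2}(S)$ be bounded and symmetric. If*
$$
W_1(\alpha)[N]+\langle W_1(\alpha)d,\,HW_1(\alpha)b\rangle
$$
*is constant for small $\alpha$, then $H=0$ and $N=0$.*

*Proofs.* See Subsections 3.3 and 3.4. ∎

Let $\operatorname{ord}$ denote the order of vanishing at $s_*$, with $\operatorname{ord}0=\infty$. By Lemma 2.1, $M_1\not\equiv0$, so $m:=\min_j\operatorname{ord}M_j$ is finite. Let $N_j$ be the $m$-th Taylor coefficient of $M_j$.

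Divide (2.4) by $(s-s_*)^m$ and pass to the limit along the sequence of Lemma 2.2. Strongly convergent sequences of operators are bounded, so the left side tends to $W_1(\alpha)[N_1]-W_2(\alpha)[N_2]$. The right side is meromorphic at $s_*$ and has a finite limit along a sequence. It is therefore holomorphic there, and its limit does not depend on $\alpha$. Lemma 2.3(1) gives
$$
G_1(s_*)=G_2(s_*),\qquad\text{hence}\qquad W_1(\alpha)=W_2(\alpha).
$$

Next, by (2.3), identity (2.4) can be written as
$$
W_2[M_1-M_2]+\langle W_1d_1,(G_2-G_1)W_2b_1\rangle=e(s).
$$
Suppose that
$$
m':=\min\big\{\operatorname{ord}(M_1-M_2),\ \operatorname{ord}d_1+\operatorname{ord}b_1+\operatorname{ord}(G_2-G_1)\big\}
$$
is finite. Divide by $(s-s_*)^{m'}$ and pass to the limit in the same way. We obtain the hypothesis of Lemma 2.3(2), where $d,b$ are the leading coefficients of $d_1,b_1$ and $(N,H)\ne(0,0)$. This is a contradiction. Hence $m'=\infty$, that is,
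$$
G_1\equiv G_2,\qquad d_1\odot b_1\equiv d_2\odot b_2\qquad\text{on }\Sigma_0.
\tag{2.5}
$$

### 2.3. Determination of $\rho$ and $c$

For $s\ge0$ and $g\in H^{1/2}(S)$, let $u_j^g(s)$ be the decaying solution of $\nabla\cdot(\sigma_j\nabla u)=s^2\kappa_ju$ outside $B$ with trace $g$. Its restriction to $U$ is continuous in $s\ge0$ with values in $V$. The exterior Dirichlet-to-Neumann map is
$$
\Lambda_j^e(s)g:=\mathcal A_j(s)u_j^g(s)=-\sigma_j\partial_ru_j^g(s)|_S .
$$
For positive $s\in\Sigma_0$ we have $G_j=(\Lambda_j^e+\alpha_0)^{-1}$. By (2.5) and continuity,
$$
\Lambda_1^e(s)=\Lambda_2^e(s),\qquad s\ge0.
\tag{2.6}
$$

Let $w_j$ be the solution at $s=0$ with trace $1$. It is positive by the maximum principle, and $C^1$ up to $S$ by Schauder theory. With $y=x/|x|^2$, the function $|x|w_j(x)$ extends harmonically across $y=0$, and it is positive there by the minimum principle. Therefore
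$$
\eta_j(y):=\sigma_j(x)\,w_j(x)^2\,|x|^2
$$
is positive and Lipschitz on $\overline B$.

The quotient $v_j^g:=u_j^g(0)/w_j$ solves $\nabla\cdot(\sigma_jw_j^2\nabla v)=0$. In the variable $y$ it is smooth near $0$, and it is the solution of $\nabla_y\cdot(\eta_j\nabla_yv)=0$ in $B$ with trace $g$. Computing its flux shows that the Dirichlet-to-Neumann map of $\eta_j$ is
$$
g\longmapsto\Lambda_j^e(0)g-g\,\Lambda_j^e(0)1 .
$$
By (2.6) and the Caro–Rogers theorem, $\eta_1=\eta_2=:\eta$, that is, $\sigma_1w_1^2=\sigma_2w_2^2$.

Both functions $1/w_j$ now solve $\nabla\cdot(\sigma_1w_1^2\nabla v)=0$ outside $B$. On $S$ they equal $1$ and have the same flux $-\Lambda_j^e(0)1$. Unique continuation gives $w_1=w_2$, and hence $\rho_1=\rho_2$. We drop the index from $\sigma$, $w$, $u^g(0)$ and $v^g$.

For $s>0$, Green's formula and (2.6) give
$$
\int_U(\kappa_1-\kappa_2)\,u_1^g(s)\,u_2^{g'}(s)=0 .
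$$
Letting $s\to0$ and changing variables, we find
$$
\int_B\mathsf m\,v^gv^{g'}\,dy=0,\qquad \mathsf m(y):=(\kappa_1-\kappa_2)(x)\,w(x)^2|x|^6 .
$$
The function $\mathsf m$ is bounded, since it vanishes near $y=0$.

**Lemma 2.4.** *Let $\eta$ be positive and Lipschitz on $\overline B$, and let $\mathsf m\in L^\infty(B)$. If $\int_B\mathsf m\,vv'=0$ for all $H^1(B)$ solutions $v,v'$ of $\nabla\cdot(\eta\nabla v)=0$, then $\mathsf m=0$.*

*Proof.* See the Appendix. ∎

Thus $\kappa_1=\kappa_2$, which proves part 1.

### 2.4. Determination of $f$ and of the position

If $x_1=x_2$, then $d_1=d_2\not\equiv0$, and (2.5) gives $b_1\equiv b_2$. Since $b$ depends linearly on $f$, Lemma 2.1 applied to $f_1-f_2$ proves part 2.

For part 3, let $s\in\Sigma_0$ be positive. Evaluate the tensors in (2.5) at $\mu=(\Lambda^e(s)+\alpha_0)g$. Since $\mathcal R\mu=u^g(s)$ and $\mathcal R$ is symmetric,
$$
u^g(x_1,s)\int_UF_1(s)u^g(s)=u^g(x_2,s)\int_UF_2(s)u^g(s).
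$$
Multiply by $s$ and let $s\to0$. With $\ell(u):=f_{1,D}u(x_1)-f_{2,D}u(x_2)$, we get
$$
\ell\big(u^g(0)\big)\,\langle\Lambda^e(0)g,1\rangle=0\qquad\text{for all }g.
$$
Both factors are linear in $g$, and the second is positive at $g=1$. Hence $\ell(u^g(0))=0$ for all $g$.

Define $\Gamma\in L^2(U)$ by $\int_U\Gamma F=\ell(\mathcal A(0)^{-1}F)$ for $F\in L^2(U)$. If $\varphi\in C_c^\infty(B_R)$, then $\mathcal A(0)\varphi=-\nabla\cdot(\sigma\nabla\varphi)+\mu$ for some $\mu\in H^{-1/2}(S)$. Since $\ell(\mathcal A(0)^{-1}\mu)=0$,
$$
\ell(\varphi)=-\int_U\Gamma\,\nabla\cdot(\sigma\nabla\varphi).
$$
Extend $\Gamma$ by zero to $B$, and extend $\sigma|_U$ as a positive Lipschitz function. Then $\Gamma$ solves the homogeneous equation in $B_R\setminus\{x_1,x_2\}$. Regularity and unique continuation give $\Gamma=0$, so $\ell$ vanishes on all test functions. If $f_{1,D}\ne0$, this forces $x_1=x_2$. Theorem 1.1 is proved. ∎

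## 3. Well-posedness and proofs of the lemmas

We omit the index $j$ when only one medium is involved.

### 3.1. Well-posedness in the time and frequency domains

Consider (1.1) in the Hilbert space with squared norm
$$
\int\kappa|p|^2+\rho|v|^2+\beta\big(\omega_0^2|q|^2+|\partial_tq|^2\big).
$$
Its generator is the skew-adjoint acoustic operator plus a bounded dissipative operator. It therefore generates a contraction semigroup.

Integration in time gives $\nabla\int_0^tp=-\rho v$ in $\mathbb R^3$ and $\nabla\cdot(\sigma\nabla p^\star)=\kappa(p-f)$ outside $\overline B$. By interior regularity, $p^\star$ is continuous and of polynomial growth in $t$ with values in $H^2_{\rm loc}(\mathbb R^3\setminus\overline B)$. This justifies the point traces and their Laplace transforms.

The decaying radial solution of $\Delta u=s^2u$ in degree $l$ is $r^{-l-1}e^{-sr}\theta_l(sr)$, where
$$
\theta_l(\zeta)=\sum_{m=0}^l\frac{\zeta^m}{m!}\prod_{i=0}^{m-1}\frac{2l-2i}{2l-i}.
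$$
Hence $\mathcal E(s)$ acts in degree $l$ as multiplication by
$$
\frac{l+1}R+s-s\,\frac{\theta_l'(sR)}{\theta_l(sR)} .
$$
By dominated convergence, $\theta_l(\zeta)\to e^\zeta$ locally uniformly. So the union $Z$ of the zero sets of the $\theta_l$ is locally finite, and it does not contain $0$. For $sR\notin Z$, the operator $\mathcal E(s)-\mathcal E(0)$ is bounded on $L^2(\partial B_R)$ and holomorphic in $s$. As $s_*\ne0$, we can choose $R$ with $s_*R\notin Z$.

For $s\ge0$ we have $\theta_l'(sR)\le\theta_l(sR)$, so the multipliers are at least $1/R$. The properties of $\mathcal A(s)$ stated in Subsection 2.1 follow.

### 3.2. Proof of Lemma 2.1

We shall use the following elementary fact. If $T(t)$ is a $C^1$ family of Fredholm operators whose kernels have constant dimension, then
$$
T'(0)\ker T(0)\subset\operatorname{Ran}T(0).
\tag{3.1}
$$
Indeed, let $\pi$ be a projection onto $\operatorname{Ran}T(0)$. For small $t$, $\ker\pi T(t)$ is a $C^1$ graph over $\ker T(0)$. It contains $\ker T(t)$, and so equals it by dimension. Differentiating $T(t)u(t)=0$ gives (3.1).

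*Choice of $\alpha_0$.* Choose a real smooth $\alpha_0$ minimizing $\sum_j\dim\ker(\mathcal A_j(s_*)+\alpha_0)$. By upper semicontinuity, both dimensions are locally constant at $\alpha_0$. If $u$ lies in one of the kernels, then (3.1) and symmetry give $\int_S\vartheta u^2=0$ for all real smooth $\vartheta$. Thus $u|_S=0$, and the Robin condition shows that its flux vanishes too. By unique continuation, $u=0$. Both operators have index zero, so they are invertible.

*The detector.* For positive $s\in\Sigma_0$, take $\mu=(\Lambda^e(s)+\alpha_0)1$. Then $\mathcal R\mu$ is the decaying solution with trace $1$, and $\langle\mu,d\rangle>0$ by the strong maximum principle.

*The source.* Assume $b\equiv0$. Let $\mathcal A_0(s):V_0\to V_0'$ be the restriction of $\mathcal A(s)$. It is invertible near $0$ and outside a closed countable set. The assumption says that $\mathcal RF\in V_0$. Hence
$$
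\mathcal A(s)\,\mathcal A_0(s)^{-1}F(s)=F(s)\quad\text{in }V'.
\tag{3.2}
$$
As $s\to0$, we have $sF(s)\to-f_D\mathcal A(0)\chi$. So (3.2) gives $\mathcal A(0)(u_0+f_D\chi)=0$ for some $u_0\in V_0$. By coercivity $u_0+f_D\chi=0$, and taking traces gives $f_D=0$.

Now $F=s\kappa f$, and by (3.2) the function $u(s):=\mathcal A_0(s)^{-1}\kappa f$ has zero Cauchy data on $S$. The difference $u(s)-u(-s)$ solves the homogeneous equation in $U$, so it vanishes.

Let $L=-\kappa^{-1}\nabla\cdot\sigma\nabla$ be the self-adjoint Dirichlet operator in $L^2(\mathbb R^3\setminus B,\kappa\,dx)$, and let $\nu_f$ be the spectral measure of $f$. For $\operatorname{Re}s>0$,
$$
\int_U\kappa f\,u(s)=\int_{[0,\infty)}\frac{d\nu_f(\tau)}{\tau+s^2}.
$$
The left side is even and holomorphic outside a closed countable set. By Stieltjes inversion, $\nu_f$ is carried by a countable set.

However, $L$ has no eigenvalues. Positive ones are excluded by Rellich's lemma [7] and unique continuation. Zero is excluded because an eigenfunction would be constant. Hence $\nu_f=0$ and $f=0$. ∎

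### 3.3. Proof of Lemma 2.2

Put $T_n:=\mathcal A(s_n)+\Lambda_\beta(s_n)$ and $T:=\mathcal A(s_*)+\alpha_0+\alpha$. The operator $T$ is invertible because $\alpha$ is small.

Condition (1.3) has two consequences. First, $T_nw\to Tw$ in $V'$ for $w$ in the dense subspace of functions whose trace on $S$ belongs to some $\mathcal H_m$. Second, for large $n$,
$$
\|u\|_V^2\le C\Big(\|T_nu\|_{V'}\|u\|_V+\|u\|_{L^2(U)}^2+\|u\|_{L^2(\partial U)}^2\Big).
\tag{3.3}
$$

Suppose that, along a subsequence, $\|u_n\|_V=1$, $T_nu_n\to0$ and $u_n\rightharpoonup u$. For $w$ as above, symmetry gives
$$
\langle Tw,u\rangle=\lim\langle T_nw,u_n\rangle=\lim\langle T_nu_n,w\rangle=0 .
$$
Thus $u=0$, which contradicts (3.3) by compactness.

So the $T_n$ are uniformly bounded below for large $n$. Being symmetric, they are invertible. The identity $T_n^{-1}Tw-w=T_n^{-1}(T-T_n)w$ and density show that $T_n^{-1}\to T^{-1}$ strongly.

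Finally, let $\tilde g\in V$ have trace $g$, and set $u_n:=T_n^{-1}(\mathcal A(s_n)+\alpha_0)\tilde g$. With $X=\Lambda_\beta(s_n)-\alpha_0$ we have $u_n|_S=(1+GX)^{-1}g$. Hence
$$
Wg=X(u_n|_S)=(\mathcal A(s_n)+\alpha_0)(\tilde g-u_n).
$$
The right side converges in $V'$, and so in $H^{-1/2}(S)$, to $W(\alpha)g$. ∎

### 3.4. Proof of Lemma 2.3

All operators are now taken at $s_*$. Let $G$ be one of the $G_j$, and let $W(\alpha)$ be the corresponding operator.

The space $\mathcal B:=H^{3/2}(S)\subset C(S)$ is a Banach algebra in which every function without zeros is invertible. Its elements are multipliers of $H^{1/2}(S)$. By regularity, $G$ is bounded from $H^{1/2}(S)$ to $\mathcal B$. So, for $\alpha\in\mathcal B$, the operator $G\alpha$ is compact on $H^{1/2}(S)$, and $\ker(1+G\alpha)\subset\mathcal B$.

The expressions in the lemma are holomorphic in $\alpha\in\mathcal B$. Being constant for small real smooth $\alpha$, they are constant in a complex neighborhood of $0$. They are meromorphic on each complex line through $0$, so they are constant wherever the inverses exist.

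*Step 1. The open set $\mathcal O:=\{\mu\in\mathcal B:G\mu\text{ has no zeros}\}$ is not empty.*

Let $u_1,\dots,u_m$ span $\ker\mathcal A_0$. Their fluxes $\mu_i:=\mathcal Au_i$ belong to $H^{1/2}(S)$. By the Fredholm alternative, the Dirichlet problem for $\mathcal A$ with smooth trace $g$ is solvable if $\langle\mu_i,g\rangle=0$ for all $i$. If $u$ is a solution, then $\mu:=(\mathcal A+\alpha_0)u$ belongs to $H^{1/2}(S)$ and $G\mu=g$.

For a fixed unit vector $\mathbf e$, the functions $e^{it\,x\cdot\mathbf e}$ tend weakly to zero in $L^2(S)$ as $t\to\infty$. We can therefore correct them by uniformly small elements of a fixed finite-dimensional space of smooth functions so as to meet the $m$ conditions. This gives an admissible $g$ without zeros. Approximating $\mu$ in $H^{1/2}(S)$ by smooth functions gives an element of $\mathcal O$.

*Step 2. A family of resonant impedances.*

For $\mu\in\mathcal O$, put
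$$
\psi:=G\mu,\qquad\alpha_\mu:=-\mu/\psi,\qquad E_\mu:=\ker(1+G\alpha_\mu).
$$
Then $\psi\in E_\mu$. The derivative of $\alpha_\mu$ in the direction $\dot\mu\in\mathcal B$ is
$$
\dot\alpha=-(\dot\mu+\alpha_\mu G\dot\mu)/\psi .
$$

Let $G'$ be either of the $G_j$, and put $E'_\mu:=\ker(1+G'\alpha_\mu)$. Every nonempty open subset of $\mathcal O$ contains one on which $\dim E_\mu'$ is constant, namely the set where this dimension is minimal. Take $\mu$ there, and let $\varphi,\varphi'\in E_\mu'$.

By (3.1), $G'(\dot\alpha\varphi)$ lies in the range of $1+G'\alpha_\mu$. This range is annihilated by $\alpha_\mu\varphi'$. Since $G'(\alpha_\mu\varphi')=-\varphi'$, we obtain
$$
0=-\int_S\dot\alpha\,\varphi\varphi'=\int_S\dot\mu\;(1+G\alpha_\mu)\Big(\frac{\varphi\varphi'}\psi\Big).
$$
As $\dot\mu$ is arbitrary,
$$
\varphi\varphi'/\psi\in E_\mu\qquad\text{for all }\varphi,\varphi'\in E'_\mu .
\tag{3.4}
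$$

Take first $G'=G$. Then (3.4) says that $\psi^{-1}E_\mu$ is a finite-dimensional algebra of continuous functions on $S$. Each element satisfies a polynomial equation, and is constant because $S$ is connected. Hence $E_\mu=\mathbb C\psi$ on a nonempty open set $\mathcal O'\subset\mathcal O$.

*Step 3. The poles.*

Fix $\mu\in\mathcal O'$ and set $\alpha_t:=\alpha_\mu+t\psi^{-2}$. The operator $1+G\alpha_\mu$ has kernel $\mathbb C\psi$ and range $\{g:\langle\mu,g\rangle=0\}$. The perturbation maps the kernel out of the range, since
$$
\langle\mu,G(\psi^{-2}\psi)\rangle=\int_S1=4\pi .
$$
By block inversion, $1+G\alpha_t$ is invertible for small $t\ne0$, with inverse $g\mapsto(4\pi t)^{-1}\langle\mu,g\rangle\psi+O(1)$. Consequently,
$$
W(\alpha_t)g=-\frac{\langle\mu,g\rangle}{4\pi t}\,\mu+O(1).
\tag{3.5}
$$

*Step 4. Conclusion.*

For part 2, take $G=G_1$ and insert (3.5). The term of order $t^{-2}$ gives
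$$
\langle\mu,d\rangle\,\langle\mu,b\rangle\,\langle\mu,H\mu\rangle=0\qquad\text{on }\mathcal O'.
$$
The first two factors are nonzero linear forms, since $\mathcal B$ is dense in $H^{-1/2}(S)$. So the third factor vanishes identically, and $H=0$ by polarization. The term of order $t^{-1}$ then gives $N(\mu)=0$ on $\mathcal O'$, so $N=0$.

For part 1, we may assume by symmetry that $N_1\ne0$. Take $G=G_1$ and $G'=G_2$. On the nonempty open subset of $\mathcal O'$ where $N_1(\mu)\ne0$, the quantity $W_1(\alpha_t)[N_1]$ is unbounded as $t\to0$. Hence $1+G_2\alpha_\mu$ cannot be invertible there, and $E_\mu'\ne\{0\}$.

On a smaller open set, (3.4) applies. It shows that a nonzero $\varphi\in E'_\mu$ satisfies $\varphi^2\in\mathbb C\psi^2$. By connectedness $\varphi$ is a multiple of $\psi$, so $\psi\in E'_\mu$. This means that $G_2\mu=\psi=G_1\mu$. Since this holds on an open subset of $\mathcal B$, we conclude that $G_1=G_2$. ∎

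## 4. Proof of Theorem 1.2

After multiplying $\Lambda_\beta$, $\alpha$ and $\lambda$ by $\rho_p$, we may take $\rho_p=1$. The only property of $\lambda$ we need is its pole at $s_*$.

Let $A_h:=\{1-h<|x|<1\}$. For a bounded potential $Q$, let $\Lambda[Q]$ be the Dirichlet-to-Neumann map of $-\Delta+Q$ in $B$. Let $\Lambda^h[Q]$ be the corresponding map on $S$ for the layer $A_h$, with zero Dirichlet data on the inner sphere. Both maps have the following continuity property.

**(C)** *If $Q_i\to Q$ weakly-$*$ in $L^\infty$ and the map is defined for $Q$, then it is defined for $Q_i$ when $i$ is large, and it converges in operator norm.*

Indeed, $H^1$ embeds compactly in $L^2$, so multiplication by $Q_i-Q$ tends to zero in norm from $H^1$ to its dual.

The first lemma shows that a slightly detuned quarter-wave layer on a pressure-release wall produces any prescribed impedance.

**Lemma 4.1.** *Let $k\in\mathbb C$, let $\alpha\in C^\infty(S)$ be real, and set*
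$$
\phi_h(x):=\frac{\pi^2}{4h^2}-\frac2h\Big(1+\alpha\big(x/|x|\big)\Big).
$$
*For small $h$, we have $\phi_h>0$ and $\Lambda^h[k-\phi_h]$ is defined. For every $n$,*
$$
\delta_n\big(\Lambda^h[k-\phi_h]-\alpha\big)\longrightarrow0\qquad\text{as }h\to0 .
$$

*Proof.* Put $\nu:=\pi/(2h)$ and $m:=k+2(1+\alpha)/h$, so that $k-\phi_h=-\nu^2+m$. The first Dirichlet eigenvalue of $A_h$ is $4\nu^2$. Hence the Dirichlet operator $L_0:=-\Delta-\nu^2$ satisfies $\|L_0^{-1}\|=O(h^2)$ and $\|L_0^{-1}m\|=O(h)$ on $L^2(A_h)$.

The Poisson operator $P$ of $L_0$ maps a spherical harmonic $Y$ of degree $l$ to $r^{-1}v_l(r)Y$, where
$$
-v_l''+\frac{l(l+1)}{r^2}v_l=\nu^2v_l,\qquad v_l(1-h)=0,\quad v_l(1)=1 .
$$
Here $v_0=\sin\nu(r-1+h)$, so $v_0'(1)=0$ and $\int v_0^2\,dr=h/2$. The maximum principle holds because $\nu^2$ lies below the first eigenvalue, and it gives $0\le v_l\le v_0$. Thus $\|P\|^2_{L^2(S)\to L^2(A_h)}\le h/2$.

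Green's formula gives
$$
v_l'(1)=l(l+1)\int_{1-h}^1r^{-2}v_lv_0\,dr\ \ge\ 0 .
$$
For fixed $l$ this is $O(h)$, and the equation for $v_0-v_l$ gives $\|v_0-v_l\|_{L^2}=O(h^{5/2})$. Therefore $\Lambda^h[-\nu^2]=J_h-1$, where the multiplier $J_h$, with eigenvalues $v_l'(1)$, is nonnegative and tends to zero on each $\mathcal H_n$. In particular $\delta_n(J_h)\to0$.

Next,
$$
\Lambda^h[-\nu^2+m]=J_h-1+K_h,\qquad K_h:=P^{\mathsf T}m\,(1+L_0^{-1}m)^{-1}P .
$$
The $K_h$ are uniformly bounded on $L^2(S)$. For spherical harmonics $Y,Y'$ of degrees $l,l'$,
$$
\langle K_hY,Y'\rangle=\frac2h\int_{1-h}^1v_lv_{l'}\,dr\int_S(1+\alpha)YY'+O(h)\longrightarrow\int_S(1+\alpha)YY' .
$$
So $K_h\to1+\alpha$ weakly on $L^2(S)$. By compactness of the embedding, the convergence holds in norm from $H^{1/2}(S)$ to $H^{-1/2}(S)$. The lemma follows. ∎

The second lemma shows that, near the Lorentz pole, the core of the particle supplies the wall.

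**Lemma 4.2.** *Let $\beta_0$ be bounded, positive almost everywhere in $B_{1-h}$ and zero elsewhere. Let $z\in\mathbb C\setminus\mathbb R$, and let $Q_\varepsilon\to Q$ in $L^\infty(B)$ as $\varepsilon\to0^+$. If $\Lambda^h[Q]$ is defined, then $\Lambda[Q_\varepsilon+z\beta_0/\varepsilon]$ is defined for small $\varepsilon$ and converges to $\Lambda^h[Q]$ in norm.*

*Proof.* Let $L_\varepsilon:=-\Delta+Q_\varepsilon+z\beta_0/\varepsilon$, with the Dirichlet condition on $S$. Choose $\xi\in\mathbb C$ with $\operatorname{Re}\xi>0$ and $\operatorname{Re}(\xi z)>0$. Taking the real part of $\xi\int\bar u\,L_\varepsilon u$ gives
$$
\|\nabla u\|_{L^2}^2+\varepsilon^{-1}\int\beta_0|u|^2\le C\big(\|L_\varepsilon u\|_{L^2}^2+\|u\|_{L^2}^2\big).
$$

Suppose that $\varepsilon\to0$, that $u_\varepsilon$ is bounded in $L^2$, and that $L_\varepsilon u_\varepsilon\rightharpoonup F$ in $L^2$. By this estimate, a subsequence converges weakly in $H^1_0(B)$ and strongly in $L^2$ to a function vanishing on $B_{1-h}$. The limit is therefore the unique solution $\mathcal SF\in H^1_0(A_h)$ of $(-\Delta+Q)u=F$ in $A_h$, extended by zero.

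The case $F=0$ shows that $L_\varepsilon^{-1}$ exists and is uniformly bounded on $L^2(B)$ for small $\varepsilon$. Since $\mathcal S$ is compact, the general case shows that $L_\varepsilon^{-1}\to\mathcal S$ in norm.

Let $\mathcal Jg$ be the harmonic extension of $g$, multiplied by a fixed cutoff equal to $1$ near $S$ and to $0$ near $\overline B_{1-h}$. The operators $C_\varepsilon:=(-\Delta+Q_\varepsilon)\mathcal J$ are bounded from $H^{1/2}(S)$ to $L^2(B)$ and converge in norm. The solution with trace $g$ is $\mathcal Jg-L_\varepsilon^{-1}C_\varepsilon g$, so
$$
\langle\Lambda[Q_\varepsilon+z\beta_0/\varepsilon]g,g'\rangle=\int_B\big(\nabla\mathcal Jg\cdot\nabla\mathcal Jg'+Q_\varepsilon\,\mathcal Jg\,\mathcal Jg'\big)-\int_B(L_\varepsilon^{-1}C_\varepsilon g)\,C_\varepsilon g' .
$$
The same formula, with $Q$ and $\mathcal S$, represents $\Lambda^h[Q]$. ∎

We now prove the theorem. Fix a real smooth $\alpha$ and $n\ge1$. In either space of profiles, let $\mathcal G_{\alpha,n}$ be the set of $\beta$ for which some point $s_n$ satisfies (1.3). By (C), this set is open. We show that it is dense.

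Let $\beta$ be given, and let $\delta>0$ be small. In the graded case, fix a graded profile $\beta_+$ that is positive in $B$, and put
$$
\beta_0(x):=(\beta+\delta\beta_+)\Big(\frac x{1-h}\Big).
$$
In the two-phase case, put $\beta_0:=\max(\beta,\delta)\mathbf 1_{B_{1-h}}$. As $\delta,h\to0$, $\beta_0$ tends to $\beta$ in $C^\infty$ or in $L^1$, respectively.

Set $k:=s_*^2/c_p^2$. By Lemma 4.1, we may take $h$ so small that $\delta_n(\Lambda^h[k-\phi_h]-\alpha)<1/n$. By (C), there are a nonnegative $\phi\in C_c^\infty(A_h)$ and a nonreal $z$ close to $-1$ such that
$$
\delta_n\big(\Lambda^h[k+z\phi]-\alpha\big)<\frac1n .
$$

Since $\lambda$ has a pole at $s_*$, the open mapping theorem gives points $s_\varepsilon\to s_*$ with $\lambda(s_\varepsilon)=z/\varepsilon$. For the profile $\tilde\beta:=\beta_0+\varepsilon\phi$,
$$
\Lambda_{\tilde\beta}(s_\varepsilon)=\Lambda\big[s_\varepsilon^2c_p^{-2}+z\phi+z\beta_0/\varepsilon\big].
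$$
By Lemma 4.2, this converges in norm to $\Lambda^h[k+z\phi]$. So, for small $\varepsilon$, $\tilde\beta$ satisfies (1.3) for the given $n$ at the point $s_\varepsilon$. This proves density in the graded case.

In the two-phase case, $0\le\tilde\beta\le\beta_p$ for small $\delta$ and $\varepsilon$. Filling the appropriate fraction of each cube of a fine grid, we find sets $E_i\subset B$ with $\beta_p\mathbf 1_{E_i}\to\tilde\beta$ weakly-$*$. By (C), these profiles eventually lie in $\mathcal G_{\alpha,n}$. Since $\beta$ takes only the values $0$ and $\beta_p$, the $L^1$ distance to $\beta$ is affine and weakly-$*$ continuous on functions with values in $[0,\beta_p]$. Hence
$$
\|\beta_p\mathbf 1_{E_i}-\beta\|_{L^1}\longrightarrow\|\tilde\beta-\beta\|_{L^1},
$$
and the limit is as small as we wish.

Finally, intersect the sets $\mathcal G_{\alpha,n}$ over all $n$ and over a countable family of smooth real $\alpha$ that is dense in the uniform norm. By Baire's theorem, the intersection is a dense $G_\delta$ set. Its elements are universal, because $\delta_n$ is $1$-Lipschitz and nondecreasing in $n$. ∎

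## 5. Appendix. Products of solutions of a Lipschitz conductivity equation

We prove Lemma 2.4. We use the exponential solutions of Sylvester and Uhlmann [27], constructed with a convexified Carleman weight as in [5].

Extend $\eta$ to a positive Lipschitz function on a larger closed ball, with interior $B'$. Let $\varphi:=\tau y_1+My_1^2/2$, and write $\varphi':=\partial_1\varphi$. Then $e^\varphi\Delta e^{-\varphi}=P_++P_-$, where
$$
P_+=\Delta+\varphi'^2,\qquad P_-=-2\varphi'\partial_1-M,\qquad[P_+,P_-]=4M(\varphi'^2-\partial_1^2).
$$
For $u\in C_c^\infty(B')$, this gives
$$
\|(P_++P_-)u\|^2\ge\|P_+u\|^2+4M\|\varphi'u\|^2 .
$$
Also $\|\nabla u\|^2\le\|\varphi'u\|^2+\|P_+u\|\|u\|$. Hence, when $\varphi'^2\ge M$ on $B'$,
$$
\|e^\varphi\Delta(e^{-\varphi}u)\|^2\ge M\big(\|\nabla u\|^2+\|\varphi'u\|^2\big).
$$

Fix $M$ large enough to absorb the first-order term $\nabla\log\eta\cdot\nabla$. For $\zeta\in\mathbb C^3$ with $\zeta\cdot\zeta=0$, put
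$$
P_\zeta u:=e^{-\zeta\cdot y}\,\nabla\cdot\big(\eta\nabla(e^{\zeta\cdot y}u)\big).
$$
The factors $e^{\pm My_1^2/2}$ and $e^{i\operatorname{Im}\zeta\cdot y}$ are bounded on $B'$. After a rotation, we obtain $\tau\|u\|\le C\|P_{-\zeta}u\|$ for large $\tau=|\operatorname{Re}\zeta|$. By the Hahn–Banach theorem, for each $F\in L^2(B')$ there is $r\in L^2(B')$ with
$$
\|r\|\le C\tau^{-1}\|F\|,\qquad\int r\,P_{-\zeta}u=\int Fu\quad\text{for all }u\in C_c^\infty(B').
$$

For a smooth amplitude $A$,
$$
P_\zeta A=\zeta\cdot(2\eta\nabla A+A\nabla\eta)+\nabla\cdot(\eta\nabla A).
$$
The expression $2\eta\nabla A+A\nabla\eta$ vanishes for $A=\eta^{-1/2}$. Taking $F=-P_\zeta A$, we get solutions $e^{\zeta\cdot y}(A+r)$ of the conductivity equation with
$$
\limsup_{\tau\to\infty}\|r\|_{L^2}\le C\|A-\eta^{-1/2}\|_{H^1(B')}.
$$
They belong to $H^1(B)$ by the regularity statement in Section 2.

Given $\xi\in\mathbb R^3$, choose null vectors $\zeta,\zeta'$ with $\zeta+\zeta'=i\xi$ and $\tau\to\infty$. Insert the corresponding solutions in the hypothesis. Let first $\tau\to\infty$, and then $A\to\eta^{-1/2}$ in $H^1(B')$. We find
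$$
\int_B\mathsf m\,\eta^{-1}e^{i\xi\cdot y}\,dy=0\qquad\text{for all }\xi .
$$
Hence $\mathsf m=0$. ∎
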